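\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\iso}{\cong}
\newcommand{\ot}{\leftarrow}
\newcommand{\tensor}{\otimes}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Nv}{N^{\vee}}
\newcommand{\we}{{\textstyle\bigwedge}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
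\newtheorem{cor}[theorem]{Corollary}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\QED}{\ifhmode\unskip\nobreak\fi\quad\ensuremath{\mathrm{QED}}}

\title{Gorenstein in codimension 4 and beyond -- \\
the obstruction to complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a single cohomology class decides whether a
Cohen--Macaulay ideal of codimension $c$ in characteristic zero is a
complete intersection. The hypothesis is that the ideal is a local
complete intersection outside a subset of codimension $c+1$ of its zero
locus, or codimension $c$ in the Gorenstein case. Thus a codimension~4
Gorenstein 3-fold is never the zero locus of a section of a rank~4
bundle, unless it is a complete intersection. We also prove Hartshorne's
conjecture, in its full range of dimensions, for arithmetically
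Cohen--Macaulay varieties whose normal bundle is strictly
$\frac12$-pinched; the constant $\frac12$ is sharp in dimension $2c$. For
any fixed pinching we obtain a bound that is linear in $c$.
\end{abstract}

Let $U$ be a local complete intersection in a regular scheme, with normal
bundle $N$. The matrices that compare its local systems of equations
satisfy the cocycle condition only up to Koszul syzygies. The error is a
class
\[
\be\in H^2\bigl(U,\,N\tensor\we^2\Nv\bigr),
\]
the obstruction to extending $N$ to the first infinitesimal neighbourhood
of $U$. It clearly vanishes for a complete intersection. This paper
proves the converse when $U$ is a large enough open subset of a
Cohen--Macaulay scheme, and applies the method to projective varieties
of small codimension.

Hartshorne's conjecture for arithmetically Cohen--Macaulay varieties
becomes equivalent to the vanishing of $\be$. We do not prove that
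vanishing in general, even in codimension~4. Theorem~\ref{th!pinch}
proves the conjecture under a positivity hypothesis on $N$.

\section{Introduction}

\subsection{Background and Hartshorne's conjecture}

Let $R=S/I$ be a Cohen--Macaulay quotient of a regular local ring, and
suppose that $I$ is not a complete intersection. If $I$ has
codimension~2, the Hilbert--Burch theorem implies that $I$ already fails
to be a complete intersection at a prime of $R$ of height $\le4$. If $I$
is Gorenstein of codimension~3, the Buchsbaum--Eisenbud theorem \cite{BE}
gives a prime of height $\le7$. Huneke and Ulrich \cite{HU} extended the
bound 7 to the ideals in the linkage class of a complete intersection.

The projective counterpart is Hartshorne's conjecture \cite{H}, that a
smooth $n$-fold $X\subset\PP^{n+c}_\C$ with $n>2c$ is a complete
intersection. If $X$ is arithmetically Cohen--Macaulay (ACM) and $n\ge
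c+2$, it is arithmetically Gorenstein by the Barth--Larsen theorem. The
two structure theorems therefore settle the ACM case for $c\le3$, and the
next case is exactly Gorenstein codimension~4.

Reid \cite{R} gives a structure theorem in that case, in terms of
isotropic matrices of first syzygies. He stresses that it does not yet
yield predictions, and asks for methods that do, and that reach
Cohen--Macaulay codimension~3 and Gorenstein codimension~5. The
established criteria for complete intersection in higher codimension
bound the number of equations \cite{F}, their degrees \cite{BEL},
\cite{IR}, or the degree of $X$ \cite{H}, \cite{ESS}. The
criteria below bound none of these.

\subsection{Main aim} \label{s!aim}

We restrict the free resolution of $R$ to $\Spec R$ itself. Where $I$ is
a local complete intersection, this complex has homology
$\we^\bullet\Nv$, however large the Betti numbers are. Since it has
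length only $c$, its endomorphisms extend across subsets of codimension
greater than $c$. Together these facts give the Main Theorem of
Section~\ref{s!main}, whose projective form is as follows.

\begin{quote} \em
Let $X\subset\PP^{n+c}$ be a local complete intersection of dimension
$n$ in characteristic zero. Assume that $X$ is ACM and $n\ge c$, or that
$X$ is arithmetically Gorenstein and $n\ge c-1$. Then $X$ is a complete
intersection if and only if $\be=0$.
\end{quote}

In particular the Serre construction has no analogue for these varieties:
apart from complete intersections, none is the zero locus of a section of
a rank $c$ bundle, even one defined only near $X$.

For smooth $X$ over $\C$ with hyperplane class $H$, define the real
numbers
\begin{equation}
\de=\sup\{t \mid N\langle-tH\rangle\text{ is nef}\},\qquad
s=\inf\{t \mid \Nv\langle tH\rangle\text{ is nef}\}.
\label{eq!ds}
\end{equation}
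For a complete intersection these are the least and the greatest degree of
the equations. We call $\de/s$ the {\em pinching} of $N$.
Theorem~\ref{th!pinch} states:

\begin{quote} \em
If $X$ is smooth and ACM, $k\ge1$ is an integer with $s<(k+1)\de$, and
$n\ge(k+1)c+k-1$, then $X$ is a complete intersection. In particular this
holds if $s<2\de$ and $n\ge2c$.
\end{quote}

The two classical examples on the boundary $n=2c$ of Hartshorne's
conjecture, $\Gr(2,5)$ and the spinor 10-fold, both have $s=2\de$.

\subsection{Contents of the paper}

Section~\ref{s!2} defines $\be$ and proves the Main Theorem. The class
$\be$, and the fact that it governs the splitting of the derived
self-intersection (Lemma~\ref{lem!AC}), are due to Arinkin and
C\u ald\u araru \cite{AC}; see \cite{CCT} for its interpretation as a Lie
bracket. The new step carries the splitting across the locus where $I$ is
not a complete intersection, and turns it into an Euler derivation. The
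proof ends with Briggs' theorem \cite{Br} on the conormal module.
Criteria involving split normal bundles go back to Faltings \cite{F}. In
codimension~2, Arsie \cite{Ar} treats normal bundles that extend to a
numerically split bundle, with a bound on the number of equations.

Section~\ref{s!3} replaces the restricted resolution by a truncated bar
complex and proves the pinching theorem. It uses Quillen's splitting of
Hochschild homology, Le Potier vanishing and the Evans--Griffith syzygy
theorem. We also obtain a sharp bound on the adjunction number that needs
no pinching hypothesis (Theorem~\ref{th!gap}). Section~\ref{s!4} lists
what remains open.

\section{The main result} \label{s!2}

Let $S$ be a regular local ring containing $\Q$, and $R=S/I$ a
Cohen--Macaulay quotient of codimension $c\ge2$. Fix a nonempty closed
subset $Z\subset\Spec R$ of codimension $z$, such that $I$ is locally
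generated by a regular sequence along $U=\Spec R\setminus Z$. Write
$\Nv=(I/I^2)|_U$.

Complexes are graded homologically, so that $M[q]$ is the module $M$
placed in degree $q$. A complex is {\em free in degrees $[a,b]$} if it is
isomorphic in the derived category $D(R)$ to a complex of finite free
modules that vanish outside these degrees; we allow $b=\infty$. Recall
that idempotents split in $D(R)$. Passing to minimal complexes shows that
a direct summand of a complex that is free in degrees $[a,b]$ has the
same property.

\subsection{The free resolution} \label{s!fr}

Let
\[
F\colon\quad S=F_0\ot F_1\ot\cdots\ot F_c\ot0
\]
be the minimal free resolution of $R$. Choose also a resolution $A\to R$
by a differential graded $S$-algebra that is free graded commutative on
variables of positive degree, finitely many in each degree
(see \cite{Av}). Set
\[
P=A\tensor_SR,\qquad J=P_{\ge1},\qquad L=J/J^2.
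\]
Then $P$ is homotopy equivalent to $F\tensor_SR$, and its homology is the
algebra $\Tor^S(R,R)$. The differential $P_1\to P_0=R$ is zero. Hence
$P=R\oplus J$, and $J$ is free in degrees $[1,c]$.

The complex $L=\Omega_{A/S}\tensor_AR$ is the cotangent complex of $R$
over $S$. It is free in degrees $[1,\infty]$. Since $J^2$ starts in
degree~2, the projection $\pi\colon J\to L$ identifies
\[
H_1(J)=H_1(L)=I/I^2.
\]

If $R$ is Gorenstein, the last map of $F$ is the transpose of the first,
so its entries lie in $I$. The top term $R[c]$ then splits off $J$. To
treat both cases together, set
\begin{equation}
\ell=\begin{cases} c-1&\text{if $R$ is Gorenstein,}\\
c&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad K=\tau_{\le\ell}J.
\label{eq!ell}
\end{equation}
Thus $K$ is a direct summand of $J$, it is free in degrees $[1,\ell]$,
and $H_1(K)=I/I^2$.

\subsection{The general fibre and the class $\be$} \label{s!gf}

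Locally along $U$, the resolution is equivalent to a Koszul complex. It
follows that
\[
H_\bullet(P)|_U=\we^\bullet\Nv\quad\text{as algebras,}
\qquad\text{and}\qquad L|_U\iso\Nv[1].
\]

Let $U'\subset\Spec S\setminus Z$ be the subscheme defined by $I^2$.
Cover $U$ by affine open sets of $\Spec S\setminus Z$ on each of which
$I$ is generated by a regular sequence, written as a column vector $f_i$.
On the overlaps choose matrices with $f_i=g_{ij}f_j$. Modulo $I$ these
are transition matrices for $\Nv$. The matrices
\begin{equation}
g_{ij}g_{jk}-g_{ik}\mod I^2
\label{eq!coc}
\end{equation}
therefore form the usual cocycle, with values in
$N\tensor\Nv\tensor\Nv$, that obstructs extending $\Nv$ to a vector
bundle on $U'$.

Now $g_{ij}g_{jk}-g_{ik}$ annihilates $f_k$. So its rows are combinations
of Koszul syzygies, and \eqref{eq!coc} takes values in the direct summand
$N\tensor\we^2\Nv$. Its class
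\[
\be\in H^2\bigl(U,\,N\tensor\we^2\Nv\bigr)
\]
vanishes if and only if $N$ extends to $U'$. The same definition applies
to a local complete intersection $X\subset\PP^{n+c}$.

\begin{lem}[Arinkin and C\u ald\u araru \cite{AC}] \label{lem!AC}
If $\be=0$ then $P|_U\iso\bigoplus_q\we^q\Nv[q]$ in $D(U)$.
\end{lem}

We recall their proof, since $U$ need not be smooth here. Let $E$ be a
vector bundle on $U'$ extending $\Nv$. The exact sequences
\[
0\to(\Nv)^{\tensor(q+1)}\to E^{\tensor q}\to(\Nv)^{\tensor q}\to0
\]
splice to a locally free resolution $T$ of $\Oh_U$ over $\Oh_{U'}$, with
$T_q=E^{\tensor q}$. Its differentials vanish modulo $I$. This gives a
morphism
\[
P|_U=\Oh_U\Lt_{\Oh_{\Spec S}}\Oh_U\longrightarrow
\Oh_U\Lt_{\Oh_{U'}}\Oh_U=\bigoplus_q(\Nv)^{\tensor q}[q].
\]
Locally, the Koszul complex maps to $T$ by the chain map
$e_1\wedge\dots\wedge e_q\mapsto
\sum_\si\sgn(\si)\,e_{\si1}\tensor\dots\tensor e_{\si q}$. Hence the
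composite of our morphism with the projections
$(\Nv)^{\tensor q}\to\we^q\Nv$ induces multiplication by $q!$ on $H_q$,
and is an isomorphism. \QED

\subsection{Simple examples} \label{s!exa}

\begin{exa}\label{exa!zero}\rm
Suppose that $X\subset\PP^{n+c}$ has codimension $c$ and is the zero
scheme of a section of a rank $c$ bundle $E$ on an open neighbourhood of
$X$. Then $N=E|_X$, so $\be=0$. The Horrocks--Mumford abelian surfaces in
$\PP^4$ are of this kind and have $n=c$. They show that the
Cohen--Macaulay hypothesis cannot simply be dropped.
\end{exa}

\begin{exa}\label{exa!curve}\rm
Every curve has $\be=0$ for reasons of dimension. So the twisted cubic
shows that the bound $n\ge c$ is sharp for $c=2$. The elliptic normal
quintic shows that the Gorenstein bound $n\ge c-1$ is sharp for $c=3$.
\end{exa}

\subsection{Extending across $Z$} \label{s!ext}

\begin{lem} \label{lem!depth}
Let $C'$ be free in degrees $[a',b]$ with $b<\infty$.
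\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If the highest nonzero homology module $H_i(C')$ is supported on
$Z$, then $i\le b-z$.
\item If $C$ is free in degrees $[a,\infty]$ and $b-a\le z-2$, then
restriction
\[
\Hom_{D(R)}(C,C')\longrightarrow\Hom_{D(U)}(C|_U,C'|_U)
\]
is bijective.
\end{enumerate}
\end{lem}

Since $R$ is Cohen--Macaulay, $H^j_Z(R)=0$ for $j<z$. So if $G$ is a
complex of free modules that vanish in homological degrees $>m$, its
local hypercohomology $\mathbb H^j_Z(G)$ vanishes for $j<z-m$. In (1) we
have $\mathbb H^{-i}_Z(C')=H_i(C')\ne0$, whence $-i\ge z-b$. For (2), take
$G=\Hom_R(C,C')$ and $m=b-a$. Then $\mathbb H^0_Z(G)=\mathbb H^1_Z(G)=0$,
so that $H^0(G)=\mathbb H^0(U,G)$. \QED

\subsection{The Main Theorem} \label{s!main}

{\em Let $S$ be a regular local ring containing $\Q$, and $R=S/I$ a
Cohen--Macaulay quotient of codimension $c\ge2$. Suppose that $I$ is a
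local complete intersection along $U=\Spec R\setminus Z$, where the
closed set $Z$ has codimension $\ge c+1$ in $\Spec R$, or codimension
$\ge c$ if $R$ is Gorenstein. Then $I$ is generated by a regular sequence
if and only if the class $\be\in H^2(U,N\tensor\we^2\Nv)$ is zero.}

\subsection{Proof} \label{s!mpf}

If $I$ is a complete intersection, we can take all the $g_{ij}=1$.
Conversely, assume that $\be=0$. In the notation \eqref{eq!ell}, the
hypothesis on $Z$ reads $z\ge\ell+1$.

\paragraph{Step 1. An idempotent.}
By Lemma~\ref{lem!AC}, the map $\pi\colon K|_U\to L|_U=\Nv[1]$ has a
section. Since $\ell-1\le z-2$, Lemma~\ref{lem!depth}(2) extends the
section to a morphism $t\colon L\to K$ in $D(R)$. Set $e=t\pi\colon K\to
K$. Then $e^2=e$ on $U$, hence in $D(R)$ by the same lemma. The map
$H_1(e)$ is an idempotent of $I/I^2$, and is the identity on $U$.

The point is to show that $H_1(e)$ is the identity everywhere. A priori,
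its kernel could be a summand of $I/I^2$ supported on $Z$. We exclude
this using the multiplication of $P$.

\paragraph{Step 2. The Euler derivation.}
Interchanging the two factors identifies $P$ with $R\tensor_SA$ as a
complex of $R$-modules. Let $A$ act through the first factor on each term
of
\begin{equation}
R\tensor_SA\longleftarrow A\tensor_SA\longrightarrow A\tensor_SR=P.
\label{eq!zig}
\end{equation}
Both arrows are quasi-isomorphisms of differential graded $A$-modules,
and so is $\Omega_{A/S}\to L$. Composing $L\xrightarrow{t}K\to
P\iso R\tensor_SA$ with these gives a morphism $\Omega_{A/S}\to P$ in the
derived category of $A$. As $\Omega_{A/S}$ is semifree, this morphism is
represented by an $A$-linear chain map $t'$. Define
\[
D\colon P\to P\qquad\text{by}\qquad D(a\tensor r)=t'(da)\,r.
\]
This is an $R$-linear derivation of degree~0 commuting with the
differential. In particular $D(J)\subset J$.

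We calculate $D$ on $H_1$. This module is generated by the classes of
$x\tensor1$, where $x$ runs through the degree~1 variables of $A$, and
$\pi$ takes $x\tensor1$ to $dx$. The cycle $x\tensor1-1\tensor x$ of
$A\tensor_SA$ maps to $-1\tensor x$ on the left of \eqref{eq!zig}, and to
$x\tensor1$ on the right. So the interchange followed by \eqref{eq!zig}
acts as $-1$ on $H_1(P)$, and therefore
\begin{equation}
H_1(D)=-H_1(e).
\label{eq!De}
\end{equation}

\paragraph{Step 3. The derivation is invertible on $K$.}
On $U$, the map $D$ induces a derivation of $\we^\bullet\Nv$ that equals
$-1$ on $\Nv$. It thus acts on $\we^q\Nv$ as the scalar $-q$, which is a
unit for $q\ge1$. Hence the endomorphism $\tau_{\le\ell}D$ of $K$ is an
isomorphism on $U$.

Its cone is free in degrees $[1,\ell+1]$ and has homology supported on
$Z$. By Lemma~\ref{lem!depth}(1), its highest nonzero homology would lie
in degree $\le\ell+1-z\le0$. So the cone is exact. By \eqref{eq!De} the
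idempotent $H_1(e)$ is invertible, that is, $H_1(e)=\id$.

\paragraph{Step 4. Conclusion.}
Let $C$ be the summand of $K$ defined by $e$. It is free in degrees
$[1,\ell]$, it restricts to $\Nv[1]$ on $U$, and $H_1(C)=I/I^2$ by
Step~3. Its higher homology is supported on $Z$, and so vanishes by
Lemma~\ref{lem!depth}(1). Thus $C[-1]$ is a finite free resolution of
$I/I^2$ over $R$.

Briggs' theorem \cite{Br} states that if an ideal $I$ of a Noetherian
local ring $S$ has finite projective dimension over $S$, and $I/I^2$ has
finite projective dimension over $S/I$, then $I$ is generated by a
regular sequence. This applies here, because $S$ is regular. \QED

\begin{cor} \label{cor!proj}
Let $X\subset\PP^{n+c}$ be an $n$-dimensional local complete intersection
over a field of characteristic zero, with $c\ge2$. Assume that $X$ is ACM
and $n\ge c$, or that $X$ is arithmetically Gorenstein and $n\ge c-1$.
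The following are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item $X$ is a complete intersection;
\item $X$ is the zero scheme of a section of a rank $c$ bundle on an open
neighbourhood of $X$;
\item $\be=0$ in $H^2(X,N\tensor\we^2\Nv)$.
\end{enumerate}
\end{cor}

Clearly (1) implies (2), and (2) implies (3) by Example~\ref{exa!zero}.
Given (3), pull back an extension of $N$ to the affine cone, and apply
the Main Theorem at the vertex, with $z=n+1$. \QED

\medskip
The same argument works in weighted projective space. It applies to the
quasismooth Fano 3-folds in codimension~4 of \cite{BKR}, and to the
arithmetically Gorenstein Calabi--Yau 3-folds in $\PP^7$ that are not
complete intersections. Every one of these has $\be\ne0$.

\section{Hartshorne's conjecture and pinching} \label{s!3}

From now on $X\subset\PP^{n+c}_\C$ is a smooth ACM variety of dimension
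$n\ge1$ and codimension $c\ge2$, with homogeneous coordinate ring
$R=S/I$. We choose the resolution $A$ to be graded. The complexes of
\ref{s!fr} then define complexes of vector bundles on $X$, which we
denote by the same letters.

The numbers \eqref{eq!ds} satisfy $1\le\de\le s$. The first inequality
holds because $N(-1)$ is globally generated, and the second follows by
taking degrees on a curve. If $X$ is cut out as a scheme by forms of
degree $\le m$, then $s\le m$.

\subsection{A vanishing lemma}

\begin{lem} \label{lem!van}
Let $E_1,\dots,E_m$ be bundles of rank $c$ on $X$, and $t_a$ real numbers
with $E_a\langle t_aH\rangle$ nef. Let $0\le q_a\le c$ be integers, not
all zero, and $h$ an integer with $h>\sum q_at_a$. Then
\[
H^i\bigl(X,\ \we^{q_1}E_1^\vee\tensor\dots\tensor\we^{q_m}E_m^\vee
\tensor\Oh(-h)\bigr)=0
\quad\text{for } i<n-\sum_a(c-q_a).
\]
\end{lem}

This is a standard variant of the Le Potier--Sommese theorem
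(\cite{L}, Theorem~7.3.5). In dual form, that theorem says that an ample
bundle $E$ of rank $\rho$ on a smooth projective $n$-fold has
$H^i(\we^qE^\vee)=0$ for $q>0$ and $i<n-(\rho-q)$.

Choose rational numbers $t'_a>t_a$ with $\sum q_at'_a=h$, and let $r$ be
a common denominator. There is a finite surjective map $f\colon X'\to X$
with $X'$ smooth and $f^*\Oh(1)=\Oh(rH')$ (\cite{L}, Theorem~4.1.10). The
bundle $E=\bigoplus f^*E_a(rt'_aH')$ is ample. The pullback of the bundle
in the lemma is a summand of $\we^qE^\vee$, where $q=\sum q_a$. Finally,
$f^*$ is injective on cohomology, because of the trace. \QED

\subsection{The truncated bar complex} \label{s!bar}

In Section~\ref{s!2} we split $\Nv$ off the complex $J$. The idea now is
to split it off a longer complex, for which the obstructions lie in more
negative bundles. Consider the reduced bar complex of the augmented
$R$-algebra $P$ and its subcomplexes:
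\[
B=\bigoplus_{j\ge1}J^{\tensor j}[j]\quad\supset\quad
B_k=\bigoplus_{1\le j\le k}J^{\tensor j}[j].
\]
The tensor products are over $R$. The differential combines that of $J$
with multiplication of adjacent factors. We need three properties.

\paragraph{(a) Length.}
The complex $J^{\tensor j}[j]$ is free in degrees $[2j,j(c+1)]$. Hence
$B_k$ is free in degrees $[2,k(c+1)]$, and
$H_2(B_k)=H_2(B)=I/I^2$.

\paragraph{(b) Splitting.}
The complex $R\oplus B$ calculates $R\Lt_PR$, the derived Hochschild
complex of $R$ over $S$. In characteristic zero, Quillen's theorem
identifies this in the derived category of $R$ with
$\bigoplus_{w\ge0}\Sym^w(L[1])$ (\cite{Q}, Section~8; see also
\cite{BF}). The terms with $w\ge2$ start in degree~4. So $L[1]$ is a
direct summand of $B$ that carries all of $H_2(B)$. On $X$ we obtain
morphisms
\[
\Nv[2]\xrightarrow{\ \si\ }B\xrightarrow{\ p\ }\Nv[2]
\qquad\text{with } p\si=\id.
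\]

\paragraph{(c) Weights.}
On $X$, let $W^qJ=\tau_{\ge q}J$ be the subcomplex consisting of the
cycles of degree $q$ and everything of higher degree. Then $W^1J=J$ and
$W^qJ\cdot W^{q'}J\subset W^{q+q'}J$. The homology of $J$ is locally free
and $J$ starts in degree~1, so this is a filtration by complexes of
subbundles. Its $q$th graded piece is quasi-isomorphic to $\we^q\Nv[q]$.

The tensor product filtration gives subcomplexes $W^wB\subset B$ and
$W^wB_k\subset B_k$, lying in degrees $\ge w+1$. Since $J^{\tensor j}$ is
contained in $W^j$, we have
\begin{equation}
B/W^{k+1}B=B_k/W^{k+1}B_k.
\label{eq!BW}
\end{equation}
The graded pieces of $B_k$ of weight $>kc$ are exact, and hence so is
$W^{kc+1}B_k$. Filtering by weight and by tensor length therefore
expresses $W^{k+1}B_k$ in $D(X)$ as a finite iterated extension of the
objects
\begin{equation}
\bigl(\we^{q_1}\Nv\tensor\dots\tensor\we^{q_j}\Nv\bigr)[j+w],
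\qquad
\begin{gathered}
1\le j\le k,\quad 1\le q_a\le c,\\
w=\textstyle\sum q_a\ge k+1.
\end{gathered}
\label{eq!pieces}
\end{equation}

\subsection{The pinching theorem}

\begin{theorem} \label{th!pinch}
Let $X\subset\PP^{n+c}_\C$ be a smooth ACM $n$-fold, and $k\ge1$ an
integer with $s<(k+1)\de$. If
\[
n\ge(k+1)c+k-1,
\]
then $X$ is a complete intersection.
\end{theorem}

The case $k=1$ requires $n\ge2c$, so covers the whole range of
Hartshorne's conjecture. In codimension~4 the theorem requires $n\ge8$
if $s<2\de$, and $n\ge13$ if $s<3\de$.

\begin{exa}\label{exa!sharp}\rm
The varieties $\Gr(2,5)\subset\PP^9$ and $\OGr(5,10)\subset\PP^{15}$ are
arithmetically Gorenstein with $n=2c$, and are not complete
intersections. They are cut out by quadrics, so $1\le\de\le s\le2$. They
have $\det N=\Oh(5)$ and $\Oh(8)$ respectively. On a line, $N$ must
therefore have splitting type $(1,2,2)$ and $(1,1,2,2,2)$ respectively.
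Thus $\de=1$ and $s=2$ in both cases. For $k=1$, the inequality $s<2\de$
cannot be weakened to $s\le2\de$.
\end{exa}

\subsection{Proof}

The assumption on $n$ can be written
\begin{equation}
n\ge k(c+1)+c-1.
\label{eq!n}
\end{equation}

\paragraph{Step 1. Splitting $\Nv$ off $B_k$ on $X$.}
By \eqref{eq!BW}, the map $\si$ induces a morphism $\Nv[2]\to
B_k/W^{k+1}B_k$. The obstruction to lifting it to $B_k$ lies in
$\Hom(\Nv[2],W^{k+1}B_k[1])$. By \eqref{eq!pieces}, this group is zero
provided that all the groups
\[
H^{j+w-1}\bigl(X,\ N\tensor\we^{q_1}\Nv\tensor\dots\tensor
\we^{q_j}\Nv\bigr)
\]
are zero. Apply Lemma~\ref{lem!van} with $h=0$ to one copy of
$\Nv\langle sH\rangle$ and $j$ copies of $N\langle-\de H\rangle$. This is
allowed because $s-w\de\le s-(k+1)\de<0$. The lemma gives the required
vanishing when
\[
j+w-1<n-(c-1)-(jc-w),\qquad\text{that is,}\qquad n>j(c+1)+c-2.
\]
This holds by \eqref{eq!n}, since $j\le k$.

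Let $t\colon\Nv[2]\to B_k$ be a lift. Both $W^{k+1}B$ and $W^{k+1}B_k$
lie in degrees $\ge3$, so $t$ and $\si$ induce the same map on $H_2$.
Writing $p$ also for its restriction to $B_k$, we get $pt=\id$. Hence
$e=tp$ is an idempotent of $B_k$ in $D(X)$, with image $\Nv[2]$.

\paragraph{Step 2. Extending across the vertex.}
Pull $e$ back to the punctured affine cone, and replace $S$ and $R$ by
their localisations at the vertex. Take $Z$ to be the closed point, so
that
\[
z=n+1\ge k(c+1)+c.
\]
By \ref{s!bar}(a) and Lemma~\ref{lem!depth}(2), $e$ extends to an
idempotent of $B_k$ in $D(R)$. Its image $C$ is free in degrees
$[2,k(c+1)]$, and restricts to $\Nv[2]$ on $U$. By
Lemma~\ref{lem!depth}(1), $H_i(C)=0$ for $i>2$.

Thus $M=H_2(C)$ is a direct summand of $I/I^2$ that equals $I/I^2$ on
$U$, and $\pd_RM\le k(c+1)-2$. The Auslander--Buchsbaum formula gives
\[
\depth M\ge z-k(c+1)+2\ge c+2.
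\]

\paragraph{Step 3. The summand is free.}
The module $M$ has finite projective dimension, is locally free of rank
$c$ on $U$, and has depth $>c$. It is therefore a $(c+1)$st syzygy
\cite{AB}. The Evans--Griffith theorem \cite{EG} states that over a
Cohen--Macaulay local domain containing a field, an $m$th syzygy of
finite projective dimension and of rank $<m$ is free. So $M$ is free of
rank $c$.

\paragraph{Step 4. Conclusion.}
Choose $f_1,\dots,f_c\in I$ whose classes form a basis of $M$. By
Nakayama's lemma they generate $I$ along $U$. Suppose that
$V(f_1,\dots,f_c)$ had a component other than $V(I)$. This component
would have dimension $\ge n+1$, and would meet $V(I)$ only in the closed
point. In the regular ring $S$ this forces $2(n+1)\le n+1+c$,
contradicting \eqref{eq!n}.

Hence $f_1,\dots,f_c$ is a regular sequence, and $S/(f_1,\dots,f_c)$ has
positive depth. Its submodule $I/(f_1,\dots,f_c)$ has finite length, so
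is zero. Thus the homogeneous ideal of $X$ has $c$ minimal generators.
\QED

\subsection{A gap for the adjunction number}

For $n\ge c+2$, the Barth--Larsen theorem gives $\det N=\Oh(\al)$. Here
$\al$ is the adjunction number, defined by $F_c=S(-\al)$. Taking
determinants in \eqref{eq!ds} gives $\al\le cs$. The next result shows
that the top part of this range is occupied only by complete
intersections.

\begin{theorem} \label{th!gap}
Let $X\subset\PP^{n+c}_\C$ be a smooth ACM $n$-fold with $n\ge c+4$ that
is not a complete intersection. Then $\al\le(c-1)s$. In particular, if
$X$ is cut out as a scheme by forms of degree $\le m$, then
$\al\le(c-1)m$.
\end{theorem}

Indeed, $N\tensor\we^2\Nv\iso N\tensor\we^{c-2}N\tensor\Oh(-\al)$. Suppose
that $\al>(c-1)s$. Apply Lemma~\ref{lem!van} with $h=\al$ to two copies of
$\Nv\langle sH\rangle$, with $q_1=1$ and $q_2=c-2$. It shows that this
bundle has no cohomology in degrees $<n-c-1$, and so none in degree~2.
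Then $\be=0$, contradicting Corollary~\ref{cor!proj}. \QED

\medskip
Both inequalities are sharp. The spinor 10-fold has $\al=8=(c-1)s$. The
Grassmannian $\Gr(2,5)$ has $n=c+3$ and $\al=5>4=(c-1)s$.

\section{Final remarks, open problems} \label{s!4}

\subsection{What is not proved}

By Corollary~\ref{cor!proj}, Hartshorne's conjecture for ACM varieties is
equivalent to the statement that $\be=0$ whenever $n>2c$. We prove this
when $s<2\de$, and when $\al>(c-1)s$ and $n\ge c+4$.
Theorem~\ref{th!pinch} also shows that along any sequence of ACM
counterexamples with $n/c\to\infty$, the pinching would tend to zero.
However, complete intersections themselves have arbitrarily small
pinching, so one cannot finish by bounding it below. Removing the
hypothesis needs a further idea.

\subsection{More general ambient ring $S$}

The proof in \ref{s!mpf} uses the regularity of $S$ and the
Cohen--Macaulay property of $R$ only to control $\pd_SR$ and the depth of
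$R$ along $Z$. With $K=J$ and $\ell=\pd_SR$, it applies unchanged to any
Noetherian local $\Q$-algebra $S$, provided that
$\depth_ZR\ge\pd_SR+1$. Characteristic zero is used in
Lemma~\ref{lem!AC} and in the construction and invertibility of the Euler
derivation.

\subsection{Open problems}

\begin{itemize}
\item For $c\ge4$, can an arithmetically Gorenstein variety with
$2\le n\le c-2$ have $\be=0$ without being a complete intersection? The
first case is that of surfaces in $\PP^6$.

\item In codimension~4, the complex $K$ is Reid's self-dual complex
$F_1\ot F_2\ot F_1^\vee$ reduced modulo $I$. Is there a formula for $\be$
in terms of the spinor coordinates of \cite{R}?

\item Does the bound 7 of \cite{HU} hold for every Gorenstein ideal of
codimension~4? Equivalently, does $\be$ vanish for such an ideal whenever
$\codim Z\ge8$?
\end{itemize}

\begin{thebibliography}{CCT}

\bibitem[AC]{AC} D. Arinkin and A. C\u ald\u araru, When is the
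self-intersection of a subvariety a fibration?, Adv. Math. {\bf231}
(2012) 815--842, arXiv:1007.1671

\bibitem[Ar]{Ar} A. Arsie, On two simple criteria for recognizing
complete intersections in codimension 2, arXiv:math/0005142

\bibitem[AB]{AB} M. Auslander and M. Bridger, Stable module theory, Mem.
Amer. Math. Soc. {\bf94} (1969)

\bibitem[Av]{Av} L. Avramov, Infinite free resolutions, in Six lectures
on commutative algebra, Progr. Math. {\bf166}, Birkh\"auser 1998, 1--118

\bibitem[BEL]{BEL} A. Bertram, L. Ein and R. Lazarsfeld, Vanishing
theorems, a theorem of Severi, and the equations defining projective
varieties, J. Amer. Math. Soc. {\bf4} (1991) 587--602

\bibitem[Br]{Br} B. Briggs, Vasconcelos' conjecture on the conormal
module, Invent. Math. {\bf227} (2022) 415--428

\bibitem[BKR]{BKR} G. Brown, M. Kerber and M. Reid, Fano 3-folds in
codimension 4, Tom and Jerry. Part I, Compos. Math. {\bf148} (2012)
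1171--1194

\bibitem[BE]{BE} D. Buchsbaum and D. Eisenbud, Algebra structures for
finite free resolutions, and some structure theorems for ideals of
codimension 3, Amer. J. Math. {\bf99} (1977) 447--485

\bibitem[BF]{BF} R.-O. Buchweitz and H. Flenner, The global decomposition
theorem for Hochschild (co-)homology of singular spaces via the
Atiyah--Chern character, Adv. Math. {\bf217} (2008) 243--281

\bibitem[CCT]{CCT} D. Calaque, A. C\u ald\u araru and J. Tu, On the Lie
algebroid of a derived self-intersection, Adv. Math. {\bf262} (2014)
751--783

\bibitem[ESS]{ESS} D. Erman, S. Sam and A. Snowden, Strength and
Hartshorne's conjecture in high degree, Math. Z. {\bf297} (2021)
1467--1471

\bibitem[EG]{EG} E. G. Evans and P. Griffith, The syzygy problem, Ann. of
Math. {\bf114} (1981) 323--333

\bibitem[F]{F} G. Faltings, Ein Kriterium f\"ur vollst\"andige
Durchschnitte, Invent. Math. {\bf62} (1981) 393--401

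\bibitem[H]{H} R. Hartshorne, Varieties of small codimension in
projective space, Bull. Amer. Math. Soc. {\bf80} (1974) 1017--1032

\bibitem[HU]{HU} C. Huneke and B. Ulrich, The structure of linkage, Ann.
of Math. {\bf126} (1987) 277--334

\bibitem[IR]{IR} P. Ionescu and F. Russo, Manifolds covered by lines and
the Hartshorne conjecture for quadratic manifolds, Amer. J. Math.
{\bf135} (2013) 349--360

\bibitem[L]{L} R. Lazarsfeld, Positivity in algebraic geometry I, II,
Springer 2004

\bibitem[Q]{Q} D. Quillen, On the (co-)homology of commutative rings,
Proc. Sympos. Pure Math. {\bf17}, Amer. Math. Soc. 1970, 65--87

\bibitem[R]{R} M. Reid, Gorenstein in codimension 4 -- the general
structure theory, arXiv:1304.5248

\end{thebibliography}

\end{document}
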